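\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cI{\mathcal I}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cZ{\mathcal Z}
\def\fh{\mathfrak h}
\def\fS{\mathfrak S}
\def\bM{\mathbf M}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Two squares and three biquadrates]{Two squares and three biquadrates: an exceptional set below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all but $O(X^{2/9})$ of the positive integers $n\le X$ have at least $n^{7/10}$ representations as a sum of two squares and three biquadrates. Zhao's theorem gives the exponent $3/8$ for this exceptional set, and square-root cancellation in the circle method would give $1/4$. Our lower bound comes from an asymptotic formula for a family of representations in which the three biquadrates share a large prime factor.
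\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood method is effective for the equation
\[
n=x_1^2+x_2^2+y_1^{k_1}+\cdots+y_s^{k_s}
\]
when the sum of the reciprocals of the $k_i$ exceeds $1$; see Br\"udern \cite{B1,B2}. The case in which this sum equals $1$ is already delicate. Linnik \cite{Li} and Hooley \cite{Ho} treated three cubes, and Wooley \cite{W3} treated two cubes and two sixth powers with a very small exceptional set. We are concerned with three biquadrates, for which the sum is $3/4$.

Write $R_s(n)$ for the number of solutions in positive integers when $k_1=\cdots=k_s=4$, and put
\[
S_l(q,a)=\sum_{x=1}^q e(ax^l/q),\qquad
\fS_s(n)=\sum_{q=1}^\infty\sum_{\substack{a=1\\(a,q)=1}}^q \frac{S_2(q,a)^2S_4(q,a)^s}{q^{2+s}}\,e(-na/q).
\]
Following Friedlander and Wooley \cite{FW}, call $\psi$ \emph{sedately increasing} if it increases to infinity and is bounded by a sufficiently small fixed power of its argument. Let $E_s(X,\psi)$ count the $n\le X$ for which
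\[
\Big|R_s(n)-\frac{\Gamma(3/2)^2\Gamma(5/4)^s}{\Gamma(1+s/4)}\fS_s(n)n^{s/4}\Big|>\frac{n^{s/4}}{\psi(n)}.
\]
Friedlander and Wooley deduced from the Generalised Riemann Hypothesis and the Elliott--Halberstam Conjecture that $R_3(n)>0$ for all large $n$ in certain residue classes. Unconditionally they proved $E_3(X,\psi)\ll X^{1/2+\eps}\psi(X)^2$ and $E_4(X,\psi)\ll X^{1/4+\eps}\psi(X)^4$. Zhao \cite{Zh} sharpened these estimates to
\[
E_3(X,\psi)\ll X^{3/8+\eps}\psi(X)^2,\qquad E_4(X,\psi)\ll X^{1/8+\eps}\psi(X)^2.
\]
In particular, at most $O(X^{3/8+\eps})$ integers $n\le X$ have $R_3(n)=0$.

The natural limit of these methods for $s=3$ is the exponent $1/4$. If every Weyl sum had square-root cancellation, the minor arc estimate for a set of $Z$ integers would be $X^{7/8}Z^{1/2}$, and this is smaller than the main term $X^{3/4}Z$ only when $Z>X^{1/4}$. Our main result passes this limit.

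\begin{thm}\label{thm1}
The number of positive integers $n\le X$ with $R_3(n)<n^{7/10}$ is $O(X^{0.222})$. In particular, all but $O(X^{2/9})$ of the positive integers up to $X$ are sums of two squares and three biquadrates.
\end{thm}

Applying the theorem to the numbers $n-y^4$, one sees that every large $n$ is a sum of two squares, three biquadrates and a fourth biquadrate $y^4$ with $1\le y\le n^{2/9}$.

Theorem \ref{thm1} follows from an asymptotic formula for a restricted set of representations. Fix $\nu=10^5$, and for large $X$ put
\[
H=X^{0.91},\quad K=\tfrac12X^{0.0225},\quad L=(H/3)^{1/(4\nu+2)},\quad P=L^\nu,\quad W=L^{1/2}.
\]
Let $\cK$ be the set of primes in $(K/2,K]$. Let $\cA$ be the set of products $p_1\cdots p_\nu$ of primes with $2^{-i}L<p_i\le 2^{1-i}L$, and define
\begin{align*}
\cB&=\{wp:\ 1\le w\le W,\ p\text{ prime},\ P/(2W)<p\le P/W\},\\
\cC&=\{wa:\ 1\le w\le W,\ a\in\cA\}.
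\end{align*}
Denote by $R^*(n)$ the number of solutions of
\begin{equation}\label{eq:main}
n=x_1^2+x_2^2+k^4(y_1^4+y_2^4+y_3^4)
\end{equation}
with $x_1,x_2\ge1$, $k\in\cK$, $y_1\in\cB$ and $y_2,y_3\in\cC$. Finally, put $V=|\cK||\cB||\cC|^2$.

\begin{thm}\label{thm2}
Let $\psi$ be sedately increasing. Then
\[
\Big|R^*(n)-\frac\pi4\fS_3(n)V\Big|\le \frac V{\psi(X)}
\]
for all but $O(X^{0.2217+\eps}\psi(X)^2)$ integers $n\in(X/2,X]$.
\end{thm}

One expects the asymptotic formula for $R_3(n)$ to hold for all large $n$. We do not prove this, and our theorems give no new bound for $E_3(X,\psi)$ itself, because the solutions of \eqref{eq:main} form a thin subset of all representations.

As in Wooley's method of slim exceptional sets \cite{W2}, we sum over the exceptional integers. We then apply Cauchy's inequality in the variable $m=y_1^4+y_2^4+y_3^4$, in the manner of Linnik's dispersion method and the Hal\'asz--Montgomery method \cite{Mo}. The factor $k$ helps twice: it shortens the range of $m$, and it provides a second variable inside the square.

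Two estimates are then needed. The first is a sixth moment for biquadrates with exponent $3.0728\ldots$. Its proof uses Vaughan's efficient differencing \cite{V1} and Wooley's fractional moments \cite{W1}, with the differencing parameter chosen separately for each size of the exponential sum; see \cite{BW} for earlier moment estimates of this type. The second is a bound for shifted convolution sums, obtained by expanding a product of automorphic functions spectrally. That idea goes back to Selberg; compare Blomer and Harcos \cite{BH}, and the analogous result for the divisor function of Topacogullari \cite{To}. Here we use the exponent $\theta=7/64$ of Kim and Sarnak \cite{KS} towards the Ramanujan--Petersson and Selberg conjectures. If $\theta=0$ is admissible, the same proof with $H=X^{0.8296}$ and $K=\frac12X^{0.0426}$ shows that $R_3(n)=0$ for only $O(X^{9/50})$ integers $n\le X$.

Throughout, $e(z)=e^{2\pi iz}$, and statements involving $\eps$ hold for every $\eps>0$. Implied constants may depend on $\eps$, $\nu$ and $\psi$.

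\section{Preparations}

We begin with the mean values. Put
\[
\sigma=1+\sqrt{21}=5.5825\ldots,\qquad \delta=(\sigma-5)/8=0.07282\ldots,
\]
so that $\sigma^2=2\sigma+20$. For $S\subseteq\{1,\dots,\nu\}$ let $\cA_S$ be the set of products $\prod_{i\in S}p_i$ of primes $p_i\in(2^{-i}L,2^{1-i}L]$, with $\cA_\emptyset=\{1\}$. Define
\[
g_S(\alpha)=\sum_{y\in\cA_S}e(\alpha y^4),\qquad G_S(\alpha)=L^{-|S|/2}|g_S(\alpha)|.
\]
For $J\subseteq S$ we have $g_S(\alpha)=\sum_{m\in\cA_J}g_{S\setminus J}(m^4\alpha)$, and hence
\begin{equation}\label{eq:split}
\sum_{m\in\cA_J}G_{S\setminus J}(m^4\alpha)\ge L^{|J|/2}G_S(\alpha).
\end{equation}

\begin{lemma}\label{lem:diff}
Let $J\subseteq\{1,\dots,\nu\}$, $M=L^{|J|}$ and $1\le N\le P$. For each $m\in\cA_J$ let $\cB_m$ be a set of integers in $[1,N]$ coprime to $m$, and put $F_m(\alpha)=\sum_{y\in\cB_m}e(\alpha y^4)$. Let $G\ge0$ be continuous with period $1$, let $\lambda>0$, and suppose that $\sum_{m\in\cA_J}G(m^4\alpha)\ge\lambda M^{1/2}$ on a measurable set $\Omega\subseteq[0,1]$. Then
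\[
\int_\Omega\min_m|F_m(\alpha)|^2d\alpha\ll L^\eps N\big(\mu+\min(M^{-5},NM^{-13})\big),
\]
where $\mu=\lambda^{-\sigma}M^{\sigma/2}\int_0^1G(\alpha)^\sigma d\alpha$.
\end{lemma}

\begin{proof}
Let $\varphi$ equal $\lambda^{-1}M^{1/2}G$ where this is at least $1/2$, and $0$ elsewhere. Then $\int_0^1\varphi^t\ll\mu$ for $1\le t\le2$. Since $|\cA_J|\le M$, we have $\sum_m\varphi(m^4\alpha)\ge M/2$ on $\Omega$. So the integral in the lemma is at most
\begin{equation}\label{eq:witness}
\frac2M\sum_{m\in\cA_J}\int_0^1|F_m(\alpha)|^2\varphi(m^4\alpha)\,d\alpha.
\end{equation}
Averaging over the translations $\alpha\mapsto\alpha+j/m^4$ separates the variable $y$ according to the class of $y^4$ modulo $m^4$. A unit modulo $m^4$ has at most $4^\nu$ fourth roots. By Cauchy's inequality we may therefore replace $|F_m(\alpha)|^2$ by $4^\nu$ times
\[
\sum_{b\bmod m^4}\Big|\sum_{\substack{y\in\cB_m\\ y\equiv b\bmod m^4}}e(\alpha y^4)\Big|^2=|\cB_m|+2\operatorname{Re}D_m(m^4\alpha).
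\]
Here $D_m(\alpha)$ is the sum of $e(\alpha(y^4-y'^4)/m^4)$ over the pairs $y>y'$ in $\cB_m$ that are congruent modulo $m^4$. Writing $D=\sum_mD_m$ and changing variables, we find that \eqref{eq:witness} is
\begin{equation}\label{eq:D}
\ll N\mu+M^{-1}\int_0^1|D(\alpha)|\varphi(\alpha)\,d\alpha.
\end{equation}

With $y-y'=hm^4$ and $y+y'=z$, the frequencies of $D$ are
\[
\Phi(z,h,m)=\tfrac12hz(z^2+h^2m^8).
\]
As $m\gg M$, there are $O(NM^{-3})$ pairs $(h,m)$ and $O(N^2M^{-3})$ triples $(z,h,m)$. By the divisor bound, each integer is a value of $\Phi$ for $O(L^\eps)$ triples. Hence
\[
\int_0^1|D|^2\ll L^\eps N^2M^{-3}.
\]
By Cauchy's inequality in $(h,m)$, the integral $\int_0^1|D|^4$ is $O(NM^{-3})$ times the number of solutions of
\[
\Phi(z_1,h_1,m_1)-\Phi(z_2,h_2,m_2)=\Phi(z,h,m)-\Phi(z',h,m).
\]
There are $O(L^\eps N^4M^{-6})$ solutions with $z=z'$. If $z\ne z'$, then eight times the right side is the non-zero integer
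\[
h(z-z')\big((z-z')^2+3(z+z')^2+(2hm^4)^2\big).
\]
Once the two triples on the left are fixed, there are $O(L^\eps)$ choices for $h$ and $z-z'$. The value of $3(z+z')^2+(2hm^4)^2$ is then known, which leaves $O(L^\eps)$ choices for $z+z'$ and $m$. Thus
\[
\int_0^1|D|^4\ll L^\eps N^5M^{-9}.
\]
H\"older's inequality now bounds the second term of \eqref{eq:D} by
\[
L^\eps N\min\big((M^{-5})^{1/2}\mu^{1/2},\,(NM^{-13})^{1/4}\mu^{3/4}\big),
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:sigma}
For every $S\subseteq\{1,\dots,\nu\}$ one has $\int_0^1G_S(\alpha)^\sigma d\alpha\ll L^9$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the case $S=\emptyset$ being trivial. Put $N=L^{|S|}$. Let $\mathfrak B$ be the set of $\alpha\in[0,1]$ such that
\[
|g_{S\setminus S'}(d^4\alpha)|>2^{-\nu-1}|g_S(\alpha)|
\]
for some non-empty $S'\subseteq S$ and some $d\in\cA_{S'}$. By the inductive hypothesis,
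\[
\int_{\mathfrak B}G_S^\sigma\ll\sum_{S'}L^{|S'|(1-\sigma/2)}L^9\ll L^9.
\]
The points with $G_S^\sigma\le L^9$ also contribute at most $L^9$. The remaining points are covered by $O(\log L)$ sets
\[
\Omega=\{\alpha\in[0,1]\setminus\mathfrak B:\ \lambda<G_S(\alpha)\le2\lambda\},\qquad L^{9/\sigma}\le\lambda\le N^{1/2}.
\]

Define $M_0$ by $M_0^{5+\sigma/2}=\lambda^\sigma L^{-9}$. Then $1\le M_0\le N$, so there is $J\subseteq S$ with $M_0\le M=L^{|J|}<LM_0$. For $m\in\cA_J$ take $\cB_m=\{y\in\cA_S:(y,m)=1\}$. By inclusion--exclusion, $F_m(\alpha)-g_S(\alpha)$ is a signed sum of fewer than $2^\nu$ terms $g_{S\setminus S'}(d^4\alpha)$ of the kind above. Hence $|F_m|\ge\frac12|g_S|$ on $\Omega$ for every $m$. In view of \eqref{eq:split}, Lemma \ref{lem:diff} applies with $G=G_{S\setminus J}$. If $J$ is non-empty, the inductive hypothesis gives
\[
\int_\Omega G_S^\sigma\ll L^\eps\lambda^{\sigma-2}\big(L^9\lambda^{-\sigma}M^{\sigma/2}+M^{-5}\big)\ll L^{\sigma/2+\eps}\lambda^{\sigma-2}M_0^{-5}.
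\]
Since $\sigma-2=10\sigma/(10+\sigma)$, the powers of $\lambda$ cancel. The result is $L^{\sigma/2+90/(10+\sigma)+\eps}\ll L^{8.6}$. The set $J$ is empty only for the single value $\lambda=L^{9/\sigma}$, and then $\int_\Omega G_S^\sigma\ll L^9$ trivially. Summing over $\lambda$ completes the induction.
\end{proof}

Let $\rho(m)$ be the number of solutions of $m=y_1^4+y_2^4+y_3^4$ with $y_1\in\cB$ and $y_2,y_3\in\cC$. Then $\rho$ is supported in $[1,H]$. The products that define $\cB$ and $\cC$ are distinct, so
\begin{equation}\label{eq:Lambda}
\Lambda:=\sum_m\rho(m)=|\cB||\cC|^2\gg P^3W^2X^{-\eps}.
\end{equation}

\begin{lemma}\label{lem:six}
One has $\sum_m\rho(m)^2\ll W^4L^{12}P^{3+\delta}\ll X^{-0.6658}\Lambda^2$.
\end{lemma}

\begin{proof}
Let $S=\{1,\dots,\nu\}$ and $f(\alpha)=\sum_{y\in\cB}e(\alpha y^4)$. By orthogonality and H\"older's inequality,
\[
\sum_m\rho(m)^2\le W^4P^2\max_{w\le W}\int_0^1|f(\alpha)|^2G_S(w^4\alpha)^4d\alpha.
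\]
The points with $G_S(w^4\alpha)\le1$ contribute at most $P$ to the integral. Consider the set $\Omega$ on which $\lambda<G_S(w^4\alpha)\le2\lambda$, where $1\le\lambda\le P^{1/2}$. Define $M_0\in[1,P]$ by $M_0^{\sigma/2}=P^\delta\lambda^{\sigma-4}$, and choose $J$ with $M_0\le L^{|J|}<LM_0$. The elements of $\cB$ are coprime to those of $\cA_J$. We may therefore use Lemma \ref{lem:diff} with $N=P$, $\cB_m=\cB$ and $G(\alpha)=G_{S\setminus J}(w^4\alpha)$. Together with Lemma \ref{lem:sigma} it gives, for any $\vartheta\in[0,1]$,
\[
\int_\Omega|f(\alpha)|^2G_S(w^4\alpha)^4d\alpha\ll L^\eps P\big(L^{9+\sigma/2}P^\delta+\lambda^4P^\vartheta M_0^{-5-8\vartheta}\big).
\]
Take $\vartheta=\sigma\delta/(\sigma-4)=0.256\ldots$. Then $5+8\vartheta=2\sigma/(\sigma-4)$, and the last term in the bracket equals $P^\delta$. Summing over dyadic $\lambda$ proves the first bound. The second follows from \eqref{eq:Lambda}, because
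\[
0.91\cdot\frac{(3-\delta)\nu-12}{4\nu+2}>0.6658.\qedhere
\]
\end{proof}

We turn to the two squares. Let $r(u)$ count the solutions of $u=x_1^2+x_2^2$ in $\Z^2$, and let $\chi$ be the non-principal character modulo $4$. On the upper half-plane $\HH$, with $z=x+iy$, the series $\Theta(z)=\sum_ur(u)e(uz)$ is a modular form of weight $1$ and character $\chi$ for $\Gamma_0(4)$. Put
\[
\hgt(z)=\max_{\gamma\in\SL_2(\Z)}\operatorname{Im}\gamma z,\qquad U=K^4.
\]
Fix a smooth non-decreasing function $\omega$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and define
\[
\phi(z)=y^{1/2}\Theta(z)\big(1-\omega(\hgt(z)/U)\big).
\]
For $k\in\cK$ write $X_k=k^4H$, so that $X/256<X_k\le X/16$. Define $d_k(u)$ by the Fourier expansion
\begin{equation}\label{eq:dk}
\phi(x+i/X_k)=X_k^{-1/2}\sum_{u\in\Z}d_k(u)e(ux).
\end{equation}
We also need the sums
\[
A_q(u)=\sum_{\substack{a=1\\(a,q)=1}}^qq^{-2}S_2(q,a)^2e(-au/q),
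\]
which are multiplicative in $q$. For $(a,q)=1$ one has $|S_2(q,a)|^2\le2q$. More precisely, $S_2(q,a)^2$ equals $\chi(q)q$ for odd $q$, equals $0$ for $q=2$, and equals $2i^aq$ for $q=2^j\ge4$. It follows that $|A_q(u)|\le4(q,u)/q$. It also follows that if $k\nmid u$, then $A_k(u)=-\chi(k)/k$ and $A_{k^j}(u)=0$ for $j\ge2$.

\begin{lemma}\label{lem:dec}
Let $k\in\cK$. For integers $u$ with $k\nmid u$ one has
\begin{equation}\label{eq:dec}
r(u)e^{-2\pi u/X_k}=\sum_{\substack{q\le H^{1/2}\\k\nmid q}}A_q(u)B_{k,q}(u)+d_k(u)+\epsilon_k(u),
\end{equation}
where $\sum_u|\epsilon_k(u)|^2\ll X^{-10}$ and
\[
B_{k,q}(u)=\int_{|\xi|\le H^{1/2}/q}\frac{\omega_{k,q}(\xi)}{2(1-i\xi)}\,e(-u\xi/X_k)\,d\xi
\]
for certain functions with $|\omega_{k,q}|\le2$. Moreover:

(i) if $X/4\le u\le X$, then $B_{k,q}(u)=\pi e^{-2\pi u/X_k}+O(qH^{-1/2}+K^{-1})$;

(ii) if $k\nmid n$, then $\sum_{m\in\Z}|d_k(n-k^4m)|^2\ll HX^\eps$.
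\end{lemma}

\begin{proof}
Let $y=1/X_k$. If $\hgt(z)\ge U$, then there is a unique reduced fraction $a/q$ with $y|qz-a|^{-2}>1$, and this quantity equals $\hgt(z)$. Poisson summation in the residue classes modulo $q$ gives
\[
\Theta(z)=\frac{S_2(q,a)^2}{q^2}\cdot\frac{i}{2(z-a/q)}+O\big(|qz-a|^{-1}e^{-\hgt(z)}\big).
\]
The error is $O(X^{-5})$, since $U$ is a positive power of $X$. Now compute the $u$-th Fourier coefficient of $\Theta=\Theta\cdot\omega(\hgt/U)+y^{-1/2}\phi$, substituting $x=a/q+\xi/X_k$ in the first term. We obtain
\[
r(u)e^{-2\pi u/X_k}=\sum_qA_q(u)B^0_q(u)+d_k(u)+\epsilon_k(u),
\]
where the bound for $\epsilon_k$ comes from Parseval's identity, and
\[
B^0_q(u)=\int_{-\infty}^\infty\frac{\omega^0_q(\xi)e(-u\xi/X_k)}{2(1-i\xi)}\,d\xi,\qquad \omega^0_q(\xi)=\omega\Big(\frac{X_k}{Uq^2(1+\xi^2)}\Big).
\]
As $H/16\le X_k/U\le H$, the function $\omega_q^0$ vanishes when $q^2(1+\xi^2)\ge H$ and equals $1$ when $q^2(1+\xi^2)\le H/32$. Grouping the modulus $q$ with $kq$ gives \eqref{eq:dec}, with $\omega_{k,q}=\omega_q^0-\chi(k)k^{-1}\omega^0_{kq}$.

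The function $\omega^0_q(\xi)/(1-i\xi)$ has total variation $O(1)$, so
\[
B^0_q(u)\ll\min(\log X,X/|u|).
\]
The function $(1-\omega_q^0(\xi))/(1-i\xi)$ has total variation $O(qH^{-1/2})$, and
\[
\int_{-\infty}^\infty\frac{e(-v\xi)}{2(1-i\xi)}\,d\xi=\pi e^{-2\pi v}\qquad(v>0).
\]
These facts prove (i). Using $|A_q(u)|\le4(q,u)/q$, we also find that
\[
d_k(u)+\epsilon_k(u)\ll(X|u|)^\eps(1+|u|/X)^{-1}\qquad(u\ne0),
\]
which proves (ii).
\end{proof}

The next lemma contains the spectral input. We write $\Delta=-y^2(\partial_x^2+\partial_y^2)$ and $\widehat\Psi(h,y)=\int_0^1\Psi(x+iy)e(-hx)\,dx$.

\begin{lemma}\label{lem:spec}
Let $T\mid N$ and $\Gamma=\Gamma_0(N)\cap\Gamma_1(T)$. Let $\Psi$ be a smooth compactly supported function on $\Gamma\backslash\HH$, and put
\[
\|\Psi\|_\Gamma^2=\int_{\Gamma\backslash\HH}|(1+\Delta)^2\Psi|^2\,\frac{dx\,dy}{y^2}.
\]
Then for integers $h\ne0$ and $0<y\le1$ one has
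\[
\widehat\Psi(h,y)\ll(N|h|/y)^\eps y^{1/2-\theta}\|\Psi\|_\Gamma.
\]
\end{lemma}

\begin{proof}
Split $\Psi$ into components $\Psi_\kappa$ that transform under $\Gamma_0(N)$ by the even characters $\kappa$ modulo $T$. The number of these characters is the degree of $\Gamma\backslash\HH$ over $\Gamma_0(N)\backslash\HH$. Orthogonality and Cauchy's inequality therefore give $\sum_\kappa\|\Psi_\kappa\|_{\Gamma_0(N)}\le\|\Psi\|_\Gamma$, and it suffices to treat one component.

Let $(u_j)$ be an orthonormal basis of Maass cusp forms for $\Gamma_0(N)$ with character $\kappa$, with eigenvalues $1/4+t_j^2$. Write
\[
\widehat u_j(h,y)=2\rho_j(h)(|h|y)^{1/2}K_{it_j}(2\pi|h|y).
\]
Define $\rho_{\mathfrak c}(h,t)$ in the same way for the Eisenstein series at the singular cusps $\mathfrak c$. By \cite{KS}, each $t_j$ is real, or is purely imaginary with $|t_j|\le\theta$. For $Y\ge1$ one has
\begin{equation}\label{eq:coef}
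\sum_{|t_j|\le Y}\frac{|h||\rho_j(h)|^2}{\cosh\pi t_j}+\sum_{\mathfrak c}\int_{-Y}^Y\frac{|h||\rho_{\mathfrak c}(h,t)|^2}{\cosh\pi t}\,dt\ll(N|h|Y)^\eps Y^2|h|^{2\theta}.
\end{equation}
This is \cite[Lemma 2.8]{To}, which rests on \cite[Proposition 2.3]{Mi} and \cite[Lemma 1]{BM}. Next, Stirling's formula in the representation
\[
K_{it}(v)=\frac1{8\pi i}\int_{(\theta+\eps)}\Gamma\Big(\frac{s+it}2\Big)\Gamma\Big(\frac{s-it}2\Big)\Big(\frac v2\Big)^{-s}ds
\]
gives $K_{it}(v)\ll v^{-\theta-\eps}(1+|t|)(\cosh\pi t)^{-1/2}$ throughout the spectrum.

Expand $\Psi_\kappa$ spectrally. The constant function does not contribute, since $h\ne0$. The cusp forms contribute
\[
\ll y^{1/2}(|h|y)^{-\theta-\eps}\sum_j\frac{|\langle(1+\Delta)^2\Psi_\kappa,u_j\rangle|}{(1+|t_j|)^3}\cdot\frac{|h|^{1/2}|\rho_j(h)|}{(\cosh\pi t_j)^{1/2}},
\]
and the Eisenstein series contribute the corresponding integral. Cauchy's inequality, Parseval's identity and \eqref{eq:coef} finish the proof.
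\end{proof}

For a bounded function $F$ on $\HH$ that is invariant under a subgroup of finite index in $\SL_2(\Z)$, let $\bM(F)$ be its mean over the quotient with respect to hyperbolic measure. This mean does not depend on the subgroup. It is unchanged by $z\mapsto gz$ for any rational matrix $g$ of positive determinant. Let $\fh(z)=\hgt(z)$ when $\hgt(z)\le2U$, and let $\fh(z)=0$ otherwise.

\begin{lemma}\label{lem:hecke}
If $g$ is an integer matrix with coprime entries and determinant $D\ge1$, then
\[
\bM\big(\fh(z)\fh(gz)\big)\ll(DU)^\eps(1+UD^{-1/2}).
\]
\end{lemma}

\begin{proof}
The mean depends only on the double coset $\SL_2(\Z)g\SL_2(\Z)$. This double coset consists of $D\prod_{p\mid D}(1+1/p)$ single cosets, and each of them occurs in the Hecke operator
\[
T_DF(z)=D^{-1/2}\sum_{ad=D}\ \sum_{b\bmod d}F\Big(\frac{az+b}d\Big).
\]
Let $\fh'$ equal $\fh$ where $\hgt>2$, and $0$ elsewhere. Then $0\le\fh\le F:=2+\fh'$, so the mean is at most $D^{-1/2}\bM(F\cdot T_DF)$. The function $\fh'$ is an incomplete Eisenstein series, so $F$ is orthogonal to the cusp forms. The operator $T_D$ multiplies constants by $O(D^{1/2+\eps})$. It multiplies the Eisenstein series of parameter $1/2+it$ by $\sum_{ad=D}(a/d)^{it}\ll D^\eps$. Hence the mean is
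\[
\ll D^\eps\big(\bM(F)^2+D^{-1/2}\bM(F^2)\big).
\]
It remains to note that $\bM(F)\ll\log U$ and $\bM(F^2)\ll U$.
\end{proof}

\begin{lemma}\label{lem:ss}
The terms of $\fS_3(n)$ with $q>Q$ contribute $O(Q^{-1/4})$, and $1\ll\fS_3(n)\ll1$ for all $n$.
\end{lemma}

\begin{proof}
The first assertion and the upper bound are proved in \cite[Section 4]{FW}. The estimates there also show that $\fS_3(n)$ is the product of the usual $p$-adic densities, and that these are $1+O(p^{-5/4})$ uniformly in $n$. So it suffices to bound each density below in terms of $p$ alone.

If $p$ is odd, take $y_2=y_3=0$ and $y_1\in\{0,1\}$ with $p\nmid n-y_1^4$. The congruence $x_1^2+x_2^2\equiv n-y_1^4\pmod p$ has a non-singular solution, so the density is at least $p^{-4}$. If $p=2$, choose $y_i\in\{0,1\}$ with $n-\sum y_i^4\equiv1\pmod4$. Then choose $x_2\in\{0,2\}$ with $n-\sum y_i^4-x_2^2\equiv1\pmod8$. Every integer congruent to $1$ modulo $8$ is a $2$-adic square, so the density is at least $8^{-4}$.
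\end{proof}

\section{The Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $\cZ$ be a set of $Z\ge K$ integers in $(X/2,X]$, and let $\eta(n)$ be complex numbers of modulus $1$. Put
\[
\cN=\{(n,k)\in\cZ\times\cK:\ k\nmid n\},\qquad I=ZK,\qquad Q_0=W^{1/4}.
\]
Thus $|\cN|\le I$, and $Q_0$ is a positive power of $X$ smaller than $X^{10^{-6}}$, up to a constant factor. The condition $k\nmid n$ ensures that
\begin{equation}\label{eq:nonzero}
nk'^4\ne n'k^4\quad\text{for distinct }(n,k),(n',k')\in\cN.
\end{equation}
Write $\eta(n,k)=\eta(n)e^{2\pi n/X_k}$, which is $O(1)$, and $\rho_0(m)=\rho(m)e^{-2\pi m/H}$. Lemma \ref{lem:dec} gives
\begin{equation}\label{eq:three}
\sum_{(n,k)\in\cN}\eta(n)\sum_m\rho(m)r(n-k^4m)=\cI_1+\cI_2+\cI_3+O(1).
\end{equation}
Here $\cI_1$ and $\cI_2$ are the parts of
\[
\sum_{(n,k)\in\cN}\eta(n,k)\sum_m\rho_0(m)\sum_{\substack{q\le H^{1/2}\\k\nmid q}}A_q(n-k^4m)B_{k,q}(n-k^4m)
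\]
with $q\le Q_0$ and $q>Q_0$ respectively, and
\[
\cI_3=\sum_m\rho_0(m)\sum_{(n,k)\in\cN}\eta(n,k)d_k(n-k^4m).
\]

\begin{lemma}\label{lem:I1}
One has
\[
\cI_1=\pi\Lambda\sum_{(n,k)\in\cN}\eta(n)\fS_3(n)+O(I\Lambda Q_0^{-1/4}).
\]
\end{lemma}

\begin{proof}
Let $q\le Q_0$. Then $q$ is coprime to $k$, to the elements of $\cA$, and to the primes $p$ in the definition of $\cB$. For $(c,q)=1$ we have
\[
\sum_{w\le W}e\big(a(cw)^4/q\big)=\lfloor W\rfloor q^{-1}S_4(q,a)+O(q),
\]
and therefore
\[
\sum_m\rho(m)e(ak^4m/q)=\Lambda\big(q^{-3}S_4(q,a)^3+O(q/W)\big).
\]
By Lemma \ref{lem:ss},
\[
\sum_m\rho(m)\sum_{q\le Q_0}A_q(n-k^4m)=\Lambda\big(\fS_3(n)+O(Q_0^{-1/4}+Q_0^2/W)\big).
\]
Since $X/4\le n-k^4m\le X$ and $A_q\ll1$, the lemma follows from Lemma \ref{lem:dec}(i).
\end{proof}

\begin{lemma}\label{lem:I2}
One has $\cI_2\ll X^\eps\Lambda\big(I^{1/2}X^{0.1221}+IQ_0^{-1/64}\big)$.
\end{lemma}

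\begin{proof}
It suffices to bound the contribution $\mathcal J$ of a range $Q<q\le2Q$ with $Q_0\le Q\le H^{1/2}$. In the definition of $A_q$ substitute $b\equiv ak^4\pmod q$, noting that $S_2(q,a)=S_2(q,b)$. This gives
\[
\mathcal J=\int_{|\xi|\le H^{1/2}/Q}\ \sum_{q,b}\frac{S_2(q,b)^2}{q^2}\,\cF\Big(\frac bq+\frac\xi H\Big)\cE(q,b,\xi)\,\frac{d\xi}{2(1-i\xi)}.
\]
The sum is over $Q<q\le2Q$ and the reduced residues $b$ modulo $q$, and
\begin{align*}
\cF(\alpha)&=\sum_m\rho_0(m)e(\alpha m),\\
\cE(q,b,\xi)&=\sum_{\substack{(n,k)\in\cN\\k\nmid q}}\eta(n,k)\omega_{k,q}(\xi)e(-n\xi/X_k)e(-bn\overline k^4/q),
\end{align*}
with $k\overline k\equiv1\pmod q$. Extend the sum over $b$ to all residues. Orthogonality then leaves the pairs with $q\mid nk'^4-n'k^4$. By \eqref{eq:nonzero} and the divisor bound,
\[
\sum_{q,b}|\cE(q,b,\xi)|^2\ll Q^2I+X^\eps QI^2.
\]
Cauchy's inequality now yields
\begin{equation}\label{eq:J}
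|\mathcal J|^2\ll X^\eps(I+I^2/Q)\Xi,\qquad \Xi=\max_{|\xi|\le H^{1/2}/Q}\ \sum_{q,b}\Big|\cF\Big(\frac bq+\frac\xi H\Big)\Big|^2.
\end{equation}
By the large sieve inequality and Lemma \ref{lem:six},
\[
\Xi\ll(H+Q^2)\sum_m\rho(m)^2\ll X^{0.2442}\Lambda^2.
\]
This deals with the term $I\Xi$ in \eqref{eq:J}, and also with $I^2\Xi/Q$ when $Q>X^{1/4}$.

Suppose that $Q\le X^{1/4}$. We have $\cF=\cF_1\cF_2^2$, where $\cF_1$ and $\cF_2$ are the sums of $e^{-2\pi y^4/H}e(\alpha y^4)$ over $y\in\cB$ and $y\in\cC$. Orthogonality and the divisor bound give
\[
\sum_{q,b}\Big|\cF_2\Big(\frac bq+\frac\xi H\Big)\Big|^4\ll X^\eps\big(Q^2|\cC|^2+Q|\cC|^4\big)\ll X^\eps Q|\cC|^4.
\]
For $\cF_1$ we use Harman's estimate \cite[Theorem 1]{Ha}: if $(a',q')=1$ and $|\alpha-a'/q'|<q'^{-2}$, then
\[
\sum_{p\le N}(\log p)e(\alpha p^4)\ll N^{1+\eps}\big(q'^{-1}+N^{-1/2}+q'N^{-4}\big)^{1/64}.
\]
Since $W^4|\xi|/H<(2Q)^{-2}$, this applies to $\alpha=w^4(b/q+\xi/H)$ with $q'=q/(q,w^4)$, for each $w\le W$. Also
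\[
\sum_{w\le W}(q,w^4)^{1/64}\le\sum_{w\le W}(q,w)\ll Wq^\eps.
\]
Partial summation therefore gives $\cF_1(b/q+\xi/H)\ll X^\eps|\cB|Q_0^{-1/64}$. Hence $\Xi\ll X^\eps Q\Lambda^2Q_0^{-1/32}$, which deals with the remaining term.
\end{proof}

\begin{lemma}\label{lem:I3}
One has $\cI_3\ll X^\eps\Lambda\big(I^{1/2}X^{0.1221}+IQ_0^{-1/64}\big)$.
\end{lemma}

\begin{proof}
For $(n,k),(n',k')\in\cN$ put
\[
C(n,k;n',k')=\sum_{m\in\Z}d_k(n-k^4m)\overline{d_{k'}(n'-k'^4m)}.
\]
We shall prove that
\begin{equation}\label{eq:gram}
\sum_{(n,k),(n',k')\in\cN}|C(n,k;n',k')|\ll X^\eps\big(IH+I^2X^{1/2+\theta}K^{5/2}\big).
\end{equation}
Since $X^{1/2+\theta}K^{5/2}\le X^{0.665625}$, Cauchy's inequality and Lemma \ref{lem:six} then give
\[
|\cI_3|^2\ll X^\eps\Lambda^2\big(IX^{0.2442}+I^2X^{-0.000175}\big),
\]
which suffices. By Lemma \ref{lem:dec}(ii), the diagonal terms contribute $O(X^\eps IH)$ to \eqref{eq:gram}.

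For the other terms we need bounds on derivatives. Let $\mathcal D$ be the finite set of functions obtained from $\phi$ by applying at most four Maass raising and lowering operators. In weight $l$ these are $y\partial_y\pm(iy\partial_x+l/2)$. They commute with the unitary action of $\mathrm{GL}_2^+(\mathbb R)$ and obey Leibniz's rule, and in weight $0$ the operator $-\Delta$ is a product of two of them. In a neighbourhood of the standard fundamental domain, each $\SL_2(\Z)$-translate of $\phi$ has the form $y^{1/2}\Theta_1(z)(1-\omega(y/U))$, where $\Theta_1$ is one of finitely many power series in $e(z/4)$. Differentiating, we obtain
\begin{equation}\label{eq:der}
|\varphi(z)|^2\ll\fh(z)\qquad(\varphi\in\mathcal D,\ z\in\HH).
\end{equation}

\emph{The terms with $k\ne k'$.} The function $\Psi(z)=\phi(k'^4z)\overline{\phi(k^4z)}$ is invariant under $\Gamma=\Gamma_0(4k^4k'^4)$, and it has compact support on the quotient. Put $h=nk'^4-n'k^4$, which is non-zero by \eqref{eq:nonzero}. The solutions of $k'^4u-k^4u'=h$ are exactly the pairs $u=n-k^4m$, $u'=n'-k'^4m$. So \eqref{eq:dk} gives
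\[
C(n,k;n',k')=(X_kX_{k'})^{1/2}\,\widehat\Psi\big(h,(k^4k'^4H)^{-1}\big).
\]
By \eqref{eq:der} we have $|(1+\Delta)^2\Psi(z)|^2\ll\fh(k'^4z)\fh(k^4z)$. Apply Lemma \ref{lem:hecke} with $g=\operatorname{diag}(k'^4,k^4)$, whose determinant is $\asymp U^2$. It shows that this product has mean $O(X^\eps)$. The index of $\Gamma$ is $O(K^8)$, so $\|\Psi\|_\Gamma\ll X^\eps K^4$. Lemma \ref{lem:spec} now gives
\[
C(n,k;n',k')\ll X^{1+\eps}(XK^4)^{\theta-1/2}K^4=X^{1/2+\theta+\eps}K^{2+4\theta}.
\]
This is acceptable in \eqref{eq:gram}, because $2+4\theta<5/2$.

\emph{The terms with $k=k'$ and $n\ne n'$.} Put $T=k^4$. For $\varphi\in\mathcal D$ and $c$ modulo $T$ define
\[
\varphi_c(z)=\frac1T\sum_{b\bmod T}e(-bc/T)\varphi(z+b/T),\qquad \fh_T(z)=\frac1T\sum_{b\bmod T}\fh(z+b/T).
\]
Thus $\varphi_c$ keeps the Fourier coefficients of $\varphi$ whose index is congruent to $c$. With $\Psi_{c,c'}=\phi_c\overline{\phi_{c'}}$, we have
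\begin{equation}\label{eq:same}
C(n,k;n',k)=X_k\widehat\Psi_{n,n'}(n-n',1/X_k).
\end{equation}
Let $\gamma\in\Gamma_0(4T^2)$ have diagonal entries $a$ and $d$. A direct calculation shows that
\[
\begin{pmatrix}1&b/T\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&-bd^2/T\\0&1\end{pmatrix}
\]
lies in $\Gamma_0(4)$, with lower right entry congruent to $d$ modulo $4$. Hence $\fh_T(\gamma z)=\fh_T(z)$. Moreover $\varphi_c(\gamma z)$ equals $\varphi_{ca^2}(z)$ times a factor of modulus $1$ that does not depend on $c$. In particular, $\Psi_{c,c'}$ is invariant under $\Gamma=\Gamma_0(4T^2)\cap\Gamma_1(T)$, a group of index $O(T^3)$, and it has compact support on the quotient.

Orthogonality and \eqref{eq:der} give $\sum_c|\varphi_c|^2\ll\fh_T$. Translation by $b/T$ is represented by an integer matrix with coprime entries and determinant $T^2/(b,T)^2$. So Lemma \ref{lem:hecke} yields
\[
\bM(\fh_T^2)=\frac1T\sum_{b\bmod T}\bM\big(\fh(z)\fh(z+b/T)\big)\ll\frac{X^\eps}T\sum_{b\bmod T}\Big(1+\frac{U(b,T)}T\Big)\ll X^\eps.
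\]
The mean $\bM(|\varphi_c|^2\fh_T)$ is unchanged when $c$ is multiplied by the square of a unit modulo $T$. If $k\nmid c$, these multiples fill $\gg T$ classes. Therefore
\[
\sum_{c'\bmod T}\bM\big(|\varphi_c\varphi'_{c'}|^2\big)\ll\bM(|\varphi_c|^2\fh_T)\ll T^{-1}\bM(\fh_T^2)\ll X^\eps T^{-1}
\]
for all $\varphi,\varphi'\in\mathcal D$. By Leibniz's rule we conclude that
\begin{equation}\label{eq:norms}
\sum_{c'\bmod T}\|\Psi_{c,c'}\|_\Gamma^2\ll X^\eps T^2\qquad(k\nmid c).
\end{equation}

Let $N_k$ be the number of pairs $(n_1,n_2)\in\cZ^2$ with $n_1\equiv n_2\pmod{k^4}$. Apply Lemma \ref{lem:spec} to \eqref{eq:same}, sort $n'$ into classes modulo $T$, and use Cauchy's inequality with \eqref{eq:norms}. For each $(n,k)\in\cN$ this gives
\[
\sum_{n'\ne n}|C(n,k;n',k)|\ll X^{1/2+\theta+\eps}K^4N_k^{1/2}.
\]
A non-zero difference $n_1-n_2$ has $O(1)$ prime factors in $\cK$, so $\sum_kN_k\ll KZ+Z^2\ll Z^2$. Hence $\sum_kN_k^{1/2}\ll K^{1/2}Z$. The terms under consideration therefore total
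\[
\ll X^{1/2+\theta+\eps}K^{9/2}Z^2=I^2X^{1/2+\theta+\eps}K^{5/2}.
\]
This proves \eqref{eq:gram}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\cZ$ be the set of $n\in(X/2,X]$ for which the inequality of the theorem fails. We may assume that $Z\ge K$. Take $\eta(n)$ to be the sign of $R^*(n)-\frac\pi4\fS_3(n)V$.

Each $n$ has $O(1)$ prime factors in $\cK$, and these values of $k$ give $O(X^\eps\Lambda)$ solutions of \eqref{eq:main}. The solutions with $x_1x_2=0$ number $O(X^\eps K|\cC|^2)$, as one sees by fixing $k,y_2,y_3$ and counting representations by two squares. Since $K\le|\cB|$, it follows that
\[
4R^*(n)=\sum_{\substack{k\in\cK\\k\nmid n}}\sum_m\rho(m)r(n-k^4m)+O(X^\eps\Lambda).
\]
Multiply by $\eta(n)$ and sum over $\cZ$. By \eqref{eq:three} and Lemmata \ref{lem:I1}--\ref{lem:I3},
\[
\frac{ZV}{\psi(X)}\le\sum_{n\in\cZ}\eta(n)\Big(R^*(n)-\frac\pi4\fS_3(n)V\Big)\ll X^\eps\Lambda\big(I^{1/2}X^{0.1221}+IQ_0^{-1/64}\big).
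\]
Now $ZV\gg I\Lambda/\log X$. As $\psi$ is sedately increasing, the last term on the right can be absorbed into the left side. Thus $I\ll X^{0.2442+\eps}\psi(X)^2$, and
\[
Z=I/K\ll X^{0.2217+\eps}\psi(X)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In a solution of \eqref{eq:main}, the prime $k$ is the only prime factor of $ky_2$ that exceeds $L$. Distinct solutions therefore give distinct representations of $n$, and $R_3(n)\ge R^*(n)$. By \eqref{eq:Lambda},
\[
V\gg KH^{3/4}W^{-1}X^{-\eps}\gg X^{0.704}.
\]
Apply Theorem \ref{thm2} with $\psi(t)=\log t$, and recall from Lemma \ref{lem:ss} that $\fS_3(n)\gg1$. For large $X$ we obtain $R_3(n)\ge n^{7/10}$ for all but $O(X^{0.222})$ integers $n\in(X/2,X]$. Replacing $X$ by $X/2,X/4,\dots$ and adding the results proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. 144 (2008), 321--339.

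\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{Kloosterman sums in residue classes}, J. Eur. Math. Soc. 17 (2015), 51--69.

\bibitem{B1} J. Br\"udern, \emph{Sums of squares and higher powers}, J. London Math. Soc. (2) 35 (1987), 233--243.

\bibitem{B2} J. Br\"udern, \emph{A problem in additive number theory}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 27--33.

\bibitem{BW} J. Br\"udern and T. D. Wooley, \emph{On Waring's problem: two cubes and seven biquadrates}, Tsukuba J. Math. 24 (2000), 387--417.

\bibitem{FW} J. B. Friedlander and T. D. Wooley, \emph{On Waring's problem: two squares and three biquadrates}, Mathematika 60 (2014), 153--165; arXiv:1211.1823.

\bibitem{Ha} G. Harman, \emph{Trigonometric sums over primes I}, Mathematika 28 (1981), 249--254.

\bibitem{Ho} C. Hooley, \emph{On Waring's problem for two squares and three cubes}, J. Reine Angew. Math. 328 (1981), 161--207.

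\bibitem{KS} H. H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, with Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

\bibitem{Li} Yu. V. Linnik, \emph{Additive problems involving squares, cubes and almost primes}, Acta Arith. 21 (1972), 413--422.

\bibitem{Mi} P. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. (2) 160 (2004), 185--236.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{To} B. Topacogullari, \emph{On a certain additive divisor problem}, Acta Arith. 181 (2017), 143--172; numbering as in arXiv:1512.05770.

\bibitem{V1} R. C. Vaughan, \emph{A new iterative method in Waring's problem}, Acta Math. 162 (1989), 1--71.

\bibitem{W1} T. D. Wooley, \emph{Breaking classical convexity in Waring's problem: sums of cubes and quasi-diagonal behaviour}, Invent. Math. 122 (1995), 421--451.

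\bibitem{W2} T. D. Wooley, \emph{Slim exceptional sets for sums of cubes}, Canad. J. Math. 54 (2002), 417--448.

\bibitem{W3} T. D. Wooley, \emph{On Waring's problem: two squares, two cubes and two sixth powers}, arXiv:1212.6150.

\bibitem{Zh} L. Zhao, \emph{Exceptional sets in Waring's problem: two squares and $s$ biquadrates}, arXiv:1402.3039.

\end{thebibliography}

\end{document}
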